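\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{On the finite field spherical restriction conjecture in four dimensions: an elementary proof of the sharp endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S_j\subseteq\F_q^4$ be a sphere of nonzero radius, with $q$ odd. Pham and Xue proved the sharp extension estimate $R_{S_j}^*(2\to r)\lesssim1$ for $r\ge3$ by means of automorphic Hecke operators and Drinfeld's theorem. We give a short proof that needs only orthogonality of characters, H\"older's inequality and counting. A hyperplane orthogonal to an isotropic line meets the sphere in a cylinder over a circle, and we average the planar $L^2\to L^4$ estimate over these cylinders. The argument gives the strong endpoint with constant $4$. It also gives the sharp range in every even dimension, with the same constant.
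\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Fix a finite field $\F=\F_q$ of odd order and a nontrivial additive character $\chi$ of $\F$. Let $Q$ be a nondegenerate quadratic form on $V=\F^n$, and let $B$ be the symmetric bilinear form with $B(x,x)=Q(x)$. The main example is $Q_n(x)=x_1^2+\cdots+x_n^2$, for which $B$ is the dot product. For $j\in\F^\times$, the sphere of radius $j$ is
\[
 S_j=\{\xi\in V:Q(\xi)=j\},
\]
and $d\sigma_j$ is the uniform probability measure on it. Norms in which $d\sigma_j$ does not appear are taken with counting measure. For $g:V\to\C$ and $f:S_j\to\C$, put
\[
 \widehat g(\xi)=\sum_{x\in V}g(x)\chi(-B(x,\xi)),\qquad
 (f\,d\sigma_j)^\vee(x)=\frac1{|S_j|}\sum_{\xi\in S_j}f(\xi)\chi(B(x,\xi)).
\]
Let $R_{S_j}^*(2\to r)$ be the least constant $R$ such that
\[
 \|(f\,d\sigma_j)^\vee\|_{L^r(V)}\le R\,\|f\|_{L^2(S_j,d\sigma_j)}
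\]
for all $f$. Taking adjoints shows that it is also the least constant in
\begin{equation}\label{eq:restriction}
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}\le R\,\|g\|_{L^{r'}(V)},\qquad \frac1r+\frac1{r'}=1.
\end{equation}
The problem is to find the exponents $r$ for which $R_{S_j}^*(2\to r)\lesssim1$, meaning that this constant is bounded independently of $q$ and $j$.

Questions of this kind originate in the work of Mockenhaupt and Tao~\cite{MT04}. For spheres, Iosevich and Koh~\cite{IK08} obtained the Stein--Tomas range $r\ge(2n+2)/(n-1)$ in all dimensions, and the sharp range $r\ge4$ in the plane. The conjectured range for even $n$ was $r\ge(2n+4)/n$. The analogous problem for the paraboloid was treated through additive energy by Iosevich, Koh and Lewko~\cite{IKL20} and by Rudnev and Shkredov~\cite{RS}. Those arguments rely on the Fourier kernel being a Gauss sum, whereas the kernel of an even-dimensional sphere is a Kloosterman sum.

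In 2026, Pham and Xue~\cite[Theorem~1.1]{PX4} proved the conjecture for $n=4$ over prime fields. They then extended the result to all even dimensions and all odd $q$~\cite[Theorem~1.1]{PXeven}. Both proofs realize certain matrices attached to the sphere as compressions of Hecke operators over $\F_q(X)$, and both rest on Drinfeld's proof of the Ramanujan conjecture for $\mathrm{GL}_2$ over function fields. We know of no other proof.

Our purpose is to prove their four-dimensional theorem by elementary means, in the following explicit form. The case of prime $q$ contains \cite[Theorem~1.1]{PX4}.

\begin{theorem}\label{thm:main}
Let $q$ be odd, $V=\F^4$, $Q=Q_4$ and $j\in\F^\times$. Then $R_{S_j}^*(2\to r)\le4$ for every $r\ge3$.
\end{theorem}

No uniform bound holds for $r<3$. We recall the standard example in Section~\ref{subsec:endpoint}.

The inequality behind Theorem~\ref{thm:main} also controls the extension on a set of given size.

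\begin{corollary}\label{cor:localized}
In the setting of Theorem~\ref{thm:main}, every $E\subseteq\F^4$ and every $f:S_j\to\C$ satisfy
\[
 \|(f\,d\sigma_j)^\vee\|_{L^2(E)}^2\le7\left(1+\sqrt{\frac{|E|}q}\right)\|f\|_{L^2(S_j,d\sigma_j)}^2.
\]
\end{corollary}

This implies \cite[Proposition~6.1]{PX4}. Hecke operators enter the localized and pinned distance theorems of that paper only through this proposition. Those theorems, including the exponent $7/3$ for almost every pin, therefore no longer depend on automorphic forms.

In higher dimensions, only one counting lemma and the choice of exponents have to be changed. We obtain the main theorem of~\cite{PXeven}, where the constant is allowed to depend on the dimension, with an absolute constant.

\begin{theorem}\label{thm:even}
Let $q$ be odd, $m\ge1$ and $j\in\F^\times$, and let $Q$ be a nondegenerate quadratic form on $\F^{2m}$. Then $R_{S_j}^*(2\to r)\le4$ for every $r\ge(2m+2)/m$.
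\end{theorem}

\subsection{Main ideas}

We work with the restriction inequality \eqref{eq:restriction} for $r'=3/2$. The Fourier transform of the sphere is never computed.

\paragraph{The reduction to circles.}
Let $W\subseteq\F^4$ be an isotropic line through the origin. Then $W\subseteq W^\perp$, and $S_j\cap W^\perp$ is a cylinder in the direction $W$ over a circle in the plane $W^\perp/W$. Cut $\F^4$ into the $q$ translates of $W^\perp$, and on each translate sum $g$ along the lines parallel to $W$. This produces $q$ functions on a plane. The mean of $|\widehat g|^2$ over the cylinder equals the sum of the corresponding means over the circle, and the planar estimate bounds each of them.

\paragraph{The average over isotropic lines.}
As $W$ varies, the cylinders cover the sphere evenly. The following heuristic explains why averaging over them gives the sharp exponent. Let $|g|=\1_E$ with $q\le|E|\le q^3$. For a typical $W$, each translate of $W^\perp$ contains about $|E|/q$ points of $E$, and few points of $E$ share a line parallel to $W$. The planar estimate then suggests
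\[
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}^2\lesssim q\left(\frac{|E|}q\right)^{3/2}\le|E|^{4/3}=\|g\|_{3/2}^2.
\]
For $|E|\ge q^3$, Plancherel's theorem already gives the bound $|E|^{4/3}$. In the proof, two second-moment calculations take the place of the two assertions about a typical $W$.

\paragraph{The factorization.}
For a general $g$, we write $|g|^2=uv$ and apply one second-moment bound to $u$ and the other to $v$. On the set where $|g|$ is large, the choice $u=|g|^{5/4}$, $v=|g|^{3/4}$ gives the strong endpoint without a dyadic decomposition.

Section~\ref{sec:prelim} counts isotropic lines and proves the planar estimate. Section~\ref{sec:slicing} treats a single cylinder, and Section~\ref{sec:moments} completes the proof of Theorem~\ref{thm:main}. These three sections use no result from the cited papers. Corollary~\ref{cor:localized} is proved in Section~\ref{sec:localized}, and Theorem~\ref{thm:even} in Section~\ref{sec:even}.

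\subsection{Some remarks}

\paragraph{Sources of the argument.}
The closest earlier idea is the extraction theorem of Pham, Shen and Xue~\cite{PSX}. They average over totally isotropic subspaces $W$, select one $W$ and one translate of $W^\perp$, and pass to the plane $W^\perp/W$. This reduces the Erd\H{o}s--Falconer distance problem in even dimensions to the planar case. Our bound \eqref{eq:moment-lines} is a weighted form of their collision estimate. The cylinders $S_j\cap W^\perp$, their covering property, and Fourier expansion along $W$ appear in the proof of \cite[Theorem~5.1]{PX4}, an auxiliary convolution estimate between the sphere and the cone. Lemma~\ref{lem:circle} is the planar theorem of Iosevich and Koh~\cite{IK08}, proved by the even-exponent method of~\cite{MT04}. Second-moment calculations like ours are standard for projections over finite fields (see~\cite{Chen}), and Plancherel's theorem is the usual way to treat the small values of $g$. What we add is the use of the planar restriction estimate on all slices for all $W$, together with the factorization that sums the resulting bounds without loss.

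\paragraph{Comparison with the arithmetic proofs.}
The proofs in \cite{PX4,PXeven} pass through operator norm bounds for shifted-sphere matrices, a refined fourth moment, and an orthogonal decomposition. Besides Drinfeld's theorem, they use the Weil representation and Weil's bound for Kloosterman sums. None of these is needed here. Their matrix and fourth-moment bounds are of independent interest, and we do not reprove them.

\section{Fourier and geometric preliminaries}\label{sec:prelim}

Until Section~\ref{sec:even}, we take $V=\F^4$ and $Q=Q_4$, and we fix $j\ne0$.

\subsection{Fourier conventions and isotropic lines}

Plancherel's theorem reads $\|\widehat g\|_2^2=|V|\,\|g\|_2^2$. For a subspace $L\subseteq V$, let $L^\perp$ be its orthogonal space with respect to $B$. Then $(L^\perp)^\perp=L$ and $|L||L^\perp|=|V|$. For $u:V\to[0,\infty)$, define
\[
 N_L(u)=\sum_{X\in V/L}\Big(\sum_{x\in X}u(x)\Big)^2.
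\]
Expanding the square and inserting $\1_L(x)=|L^\perp|^{-1}\sum_{\xi\in L^\perp}\chi(-B(x,\xi))$ gives
\begin{equation}\label{eq:N}
 N_L(u)=\sum_{x,x'\in V}u(x)u(x')\1_L(x-x')=\frac1{|L^\perp|}\sum_{\xi\in L^\perp}|\widehat u(\xi)|^2.
\end{equation}

Let $\W$ be the set of isotropic lines, that is, the one-dimensional subspaces on which $Q$ vanishes. Every $W\in\W$ satisfies
\[
 W\subseteq W^\perp,\qquad |W|=q,\qquad |W^\perp|=q^3.
\]
The symbols $\Prob$ and $\E$ refer to a uniformly random $W\in\W$. We keep the notation $|W|$ and $|W^\perp|$ in the proofs so that they can be reused in Section~\ref{sec:even}.

\begin{lemma}\label{lem:count}
We have $|S_j|=q^3-q$, and
\begin{equation}\label{eq:cover}
 \Prob(\xi\in W^\perp)\ge\frac{(q-1)|W|}{|S_j|}\quad(\xi\in S_j),\qquad
 \Prob(x\in W^\perp)\le\frac2{|W|}\quad(x\ne0).
\end{equation}
\end{lemma}

\begin{proof}
We use the classical identification of $Q_4$ with the determinant. There are $(q+1)/2$ squares in $\F$, so the pigeonhole principle gives $\alpha,\beta$ with $\alpha^2+\beta^2=-1$. Put $y_3=\alpha x_3+\beta x_4$ and $y_4=\beta x_3-\alpha x_4$. Then
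\[
 Q(x)=x_1^2+x_2^2-y_3^2-y_4^2
 =\det\begin{pmatrix}x_1+y_3&y_4+x_2\\y_4-x_2&x_1-y_3\end{pmatrix}.
\]
The map sending $x$ to this matrix is a linear bijection $V\to M_2(\F)$. Hence $|S_j|=|\mathrm{SL}_2(\F)|=q^3-q$. The isotropic lines are spanned by the rank-one matrices $ab^{\mathsf T}$, so they correspond to the $(q+1)^2$ pairs $([a],[b])$ of points of the projective line.

Let $x\ne0$. The linear form $B(x,\cdot)$ is nonzero, so its value at $ab^{\mathsf T}$ is $a^{\mathsf T}Ab$ for a fixed matrix $A\ne0$. If $Ab\ne0$, exactly one $[a]$ satisfies $a^{\mathsf T}Ab=0$. If $Ab=0$, which happens for at most one $[b]$, all $q+1$ points $[a]$ do. Thus, $x\in W^\perp$ for either $q+1$ or $2q+1$ lines $W$, and
\[
 \frac{(q-1)q}{q^3-q}=\frac1{q+1}\le\Prob(x\in W^\perp)\le\frac{2q+1}{(q+1)^2}\le\frac2q.\qedhere
\]
\end{proof}

Since $q\ge3$, the value of $|S_j|$ and Plancherel's theorem give
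\begin{equation}\label{eq:plancherel}
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}^2\le\frac{|V|}{|S_j|}\|g\|_2^2\le\frac98\,q\,\|g\|_2^2.
\end{equation}

\subsection{The estimate for a circle}

\begin{lemma}\label{lem:circle}
Let $\Pi$ be a two-dimensional space over $\F$ with a nondegenerate quadratic form $Q$ and associated bilinear form $B$. Let $C=\{\zeta\in\Pi:Q(\zeta)=j\}$. For $h:\Pi\to\C$, put $\widehat h(\zeta)=\sum_{z\in\Pi}h(z)\chi(-B(z,\zeta))$. Then
\[
 \sum_{\zeta\in C}|\widehat h(\zeta)|^2\le\sqrt3\,q\,\|h\|_{4/3}^2.
\]
\end{lemma}

\begin{proof}
An affine line meets $C$ in at most two points. Otherwise, there are $\zeta\in C$ and $e\ne0$ such that the polynomial $Q(\zeta+te)-j=2tB(\zeta,e)+t^2Q(e)$ has three roots, and so $B(\zeta,e)=Q(e)=0$. Since $Q(\zeta)\ne0$, the vectors $\zeta,e$ then form a basis of $\Pi$. Both are orthogonal to $e$, which contradicts nondegeneracy.

If $z=\zeta+\zeta'$ with $\zeta,\zeta'\in C$, then $2B(z,\zeta)=Q(z)$. For $z\ne0$, this confines $\zeta$ to a line, so $z$ has at most two such representations. Let $f$ be supported on $C$, and put $(f*f)(z)=\sum_{\zeta+\zeta'=z}f(\zeta)f(\zeta')$. By Cauchy--Schwarz,
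\[
 |(f*f)(0)|^2\le\|f\|_2^4,\qquad
 |(f*f)(z)|^2\le2\sum_{\zeta+\zeta'=z}|f(\zeta)|^2|f(\zeta')|^2\quad(z\ne0).
\]
Summing over $z$ and using Plancherel's theorem on $\Pi$, we get
\[
 \sum_{z\in\Pi}\Big|\sum_{\zeta\in C}f(\zeta)\chi(B(z,\zeta))\Big|^4=q^2\|f*f\|_2^2\le3q^2\|f\|_2^4.
\]
The lemma is the dual form of this inequality.
\end{proof}

\section{A slicing identity and reduction to circles}\label{sec:slicing}

We now bound $\widehat g$ on one cylinder $S_j\cap W^\perp$.

\begin{lemma}\label{lem:cylinder}
Let $W\in\W$. Suppose that $g:V\to\C$ and $u,v:V\to[0,\infty)$ satisfy $|g|^2\le uv$ pointwise. Then
\[
 \sum_{\xi\in S_j\cap W^\perp}|\widehat g(\xi)|^2\le\sqrt3\,q\,|W|\,N_{W^\perp}(u)^{1/2}N_W(v)^{1/2}.
\]
\end{lemma}

\begin{proof}
Choose subspaces $\Pi$ and $Y$ with $W^\perp=\Pi\oplus W$ and $V=Y\oplus W^\perp$. Then $\dim\Pi=2$. A vector of $\Pi$ orthogonal to $\Pi$ is orthogonal to all of $W^\perp$, so it lies in $W\cap\Pi=\{0\}$. Thus, $Q$ is nondegenerate on $\Pi$. Put $C=S_j\cap\Pi$. Since $Q(\zeta+\omega)=Q(\zeta)$ for $\zeta\in\Pi$ and $\omega\in W$, we have $S_j\cap W^\perp=C+W$.

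For $y\in Y$, define a function on $\Pi$ by
\[
 g_y(z)=\sum_{w\in W}g(y+z+w),
\]
and define $u_y$ and $v_y$ in the same way. For $z,\zeta\in\Pi$ and $w,\omega\in W$, we have $B(z+w,\zeta+\omega)=B(z,\zeta)$. Therefore,
\[
 \widehat g(\zeta+\omega)=\sum_{y\in Y}\chi(-B(y,\omega))\,\chi(-B(y,\zeta))\,\widehat{g_y}(\zeta),
\]
where $\widehat{g_y}$ is the Fourier transform on $\Pi$. The characters $\omega\mapsto\chi(-B(y,\omega))$ of $W$ are distinct, because $Y\cap W^\perp=\{0\}$. Their orthogonality gives the slicing identity
\[
 \sum_{\omega\in W}|\widehat g(\zeta+\omega)|^2=|W|\sum_{y\in Y}|\widehat{g_y}(\zeta)|^2.
\]
Sum over $\zeta\in C$ and apply Lemma~\ref{lem:circle} to each $g_y$. This yields
\begin{equation}\label{eq:sliced}
 \sum_{\xi\in S_j\cap W^\perp}|\widehat g(\xi)|^2\le\sqrt3\,q\,|W|\sum_{y\in Y}\|g_y\|_{4/3}^2.
\end{equation}

Cauchy--Schwarz in $w$ gives $|g_y|^2\le u_yv_y$. By H\"older's inequality with exponents $3/2$ and $3$,
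\[
 \|g_y\|_{4/3}^2\le\Big(\sum_{z\in\Pi}u_y(z)^{2/3}v_y(z)^{2/3}\Big)^{3/2}\le\|u_y\|_1\|v_y\|_2.
\]
Here $\|u_y\|_1$ is the sum of $u$ over the coset $y+W^\perp$, and $v_y(z)$ is the sum of $v$ over the coset $y+z+W$. Each coset occurs exactly once, so
\[
 \sum_{y\in Y}\|u_y\|_1^2=N_{W^\perp}(u),\qquad \sum_{y\in Y}\|v_y\|_2^2=N_W(v).
\]
The lemma now follows from \eqref{eq:sliced} and Cauchy--Schwarz in $y$.
\end{proof}

\section{Second moments and the sharp extension estimate}\label{sec:moments}

\subsection{Averaging over isotropic lines}

\begin{proposition}\label{prop:factor}
Suppose that $g:V\to\C$ and $u,v:V\to[0,\infty)$ satisfy $|g|^2\le uv$ pointwise. Then
\[
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}^4
 \le7\Big(\|u\|_2^2+\frac2q\|u\|_1^2\Big)\Big(2\|v\|_2^2+\frac1{q^3}\|v\|_1^2\Big).
\]
\end{proposition}

\begin{proof}
The first bound in \eqref{eq:cover} gives
\[
 (q-1)|W|\,\|\widehat g\|_{L^2(S_j,d\sigma_j)}^2\le\E\sum_{\xi\in S_j\cap W^\perp}|\widehat g(\xi)|^2.
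\]
Apply Lemma~\ref{lem:cylinder}, use Cauchy--Schwarz in $W$, and square. Since $3q^2/(q-1)^2\le27/4<7$, we obtain
\begin{equation}\label{eq:averaged}
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}^4\le7\,\big(\E N_{W^\perp}(u)\big)\big(\E N_W(v)\big).
\end{equation}

Both averages are controlled by the second bound in \eqref{eq:cover}. For $u$, take the first expression in \eqref{eq:N} and separate the terms $x=x'$:
\begin{equation}\label{eq:moment-hyperplanes}
 \E N_{W^\perp}(u)=\sum_{x,x'\in V}u(x)u(x')\,\Prob(x-x'\in W^\perp)\le\|u\|_2^2+\frac2{|W|}\|u\|_1^2.
\end{equation}
For $v$, take the second expression in \eqref{eq:N} and separate the term $\xi=0$:
\begin{equation}\label{eq:moment-lines}
\begin{aligned}
 \E N_W(v)&=\frac1{|W^\perp|}\sum_{\xi\in V}|\widehat v(\xi)|^2\,\Prob(\xi\in W^\perp)\\
 &\le\frac{\|v\|_1^2}{|W^\perp|}+\frac{2\|\widehat v\|_2^2}{|W||W^\perp|}
 =\frac{\|v\|_1^2}{|W^\perp|}+2\|v\|_2^2.
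\end{aligned}
\end{equation}
The last step is Plancherel's theorem, since $|W||W^\perp|=|V|$. Substitute \eqref{eq:moment-hyperplanes} and \eqref{eq:moment-lines} into \eqref{eq:averaged}, and recall that $|W|=q$ and $|W^\perp|=q^3$.
\end{proof}

\subsection{The endpoint and its sharpness}\label{subsec:endpoint}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The norm of $L^r(V)$ decreases as $r$ increases, so we may take $r=3$. By \eqref{eq:restriction}, it suffices to show that $\|\widehat g\|_{L^2(S_j,d\sigma_j)}\le4$ whenever $\sum_x|g(x)|^{3/2}=1$. In that case $|g|\le1$. Write
\[
 g=g_0+g_1,\qquad g_0=g\,\1_{\{|g|\le q^{-2}\}},\qquad g_1=g\,\1_{\{|g|>q^{-2}\}}.
\]
Since $|g_0|^2\le q^{-1}|g|^{3/2}$, the bound \eqref{eq:plancherel} gives $\|\widehat{g_0}\|_{L^2(S_j,d\sigma_j)}^2\le9/8$.

Put $u=|g_1|^{5/4}$ and $v=|g_1|^{3/4}$, so that $|g_1|^2=uv$. On the support of $g_1$, we have $1\le|g|^{-1/4}\le q^{1/2}$. Hence,
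\[
 u^2\le v^2\le|g|^{3/2},\qquad u\le q^{1/2}|g|^{3/2},\qquad v\le q^{3/2}|g|^{3/2}.
\]
Summing over $V$ gives $\|u\|_2,\|v\|_2\le1$, $\|u\|_1^2\le q$ and $\|v\|_1^2\le q^3$. By Proposition~\ref{prop:factor},
\[
 \|\widehat{g_1}\|_{L^2(S_j,d\sigma_j)}^4\le7\cdot3\cdot3<64.
\]
We conclude that $\|\widehat g\|_{L^2(S_j,d\sigma_j)}\le\sqrt{9/8}+\sqrt8<4$.
\end{proof}

To see that the range is sharp, fix $\xi\in S_j$. Lemma~\ref{lem:count} supplies $W\in\W$ with $\xi\in W^\perp$, and then $\xi+W\subseteq S_j$. For $f=\1_{\xi+W}$, we have
\[
 |(f\,d\sigma_j)^\vee|=\frac{\1_{W^\perp}}{q^2-1},\qquad \|f\|_{L^2(S_j,d\sigma_j)}^2=\frac1{q^2-1}.
\]
Thus, $R_{S_j}^*(2\to r)\ge q^{3/r-1}$, which tends to infinity with $q$ when $r<3$.

\section{The localized restriction estimate}\label{sec:localized}

\begin{proof}[Proof of Corollary~\ref{cor:localized}]
By duality, we must show that
\[
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}^2\le7\big(1+\sqrt{|E|/q}\,\big)\|g\|_2^2
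\]
for every $g$ supported on $E$. If $|E|\ge q^3$, this follows from \eqref{eq:plancherel}. If $|E|<q^3$, apply Proposition~\ref{prop:factor} with $u=v=|g|$. Since $\|g\|_1^2\le|E|\,\|g\|_2^2$, we get
\[
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}^4\le21\Big(1+\frac{2|E|}q\Big)\|g\|_2^4\le49\big(1+\sqrt{|E|/q}\,\big)^2\|g\|_2^4.\qedhere
\]
\end{proof}

\begin{remark}
Over general finite fields, Corollary~\ref{cor:localized} is sharp up to a constant at $|E|=q^2$. Let $q=\ell^2$, and choose $\gamma\ne0$ such that $\chi$ is trivial on $\gamma\F_\ell$. Take $E=\F_\ell^4$, $g=\1_E$ and $j=\gamma^2$. Then $\widehat g=q^2$ on $\gamma\F_\ell^4$, which contains $\ell^3-\ell$ points of $S_j$ by Lemma~\ref{lem:count}. Hence $\|\widehat g\|_{L^2(S_j,d\sigma_j)}^2\gtrsim q^{1/2}\|g\|_2^2$. The localized conjecture \cite[Conjecture~1.2]{PX4} predicts the factor $q^{o(1)}$ at this scale when $q$ is prime. Our argument applies equally to all odd $q$, so it cannot reach that conjecture without further input.
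\end{remark}

\section{Higher even dimensions}\label{sec:even}

Now let $Q$ be any nondegenerate quadratic form on $V=\F^{2m}$. A subspace is totally isotropic if $Q$ vanishes on it. We use two textbook facts about a nondegenerate quadratic space of dimension $2k$ over $\F$ (see \cite[Chapter~IV, \S1]{Serre} and \cite[Theorem~6.26]{LN}).

First, Witt's theorem says that every linear isometry between two subspaces extends to an isometry of the whole space. In particular, the orthogonal group is transitive on each set $\{x\ne0:Q(x)=t\}$.

Second, all maximal totally isotropic subspaces have the same dimension, which is $k$ or $k-1$. Give the space the sign $\epsilon=1$ in the first case and $\epsilon=-1$ in the second. Then
\begin{equation}\label{eq:levels}
 \#\{x\ne0:Q(x)=t\}=
 \begin{cases}
 q^{k-1}(q^k-\epsilon),&t\ne0,\\
 (q^{k-1}+\epsilon)(q^k-\epsilon),&t=0.
 \end{cases}
\end{equation}

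Let $\W$ now be the set of totally isotropic subspaces of $V$ of dimension $m-1$. It is nonempty, and its members satisfy $W\subseteq W^\perp$, $|W|=q^{m-1}$ and $|W^\perp|=q^{m+1}$.

\begin{lemma}\label{lem:count-even}
For $m\ge2$, the bounds \eqref{eq:cover} and \eqref{eq:plancherel} hold in this setting.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the sign of $V$. By \eqref{eq:levels}, we have $|V|/|S_j|=q^{m+1}/(q^m-\epsilon)\le9q/8$, which gives \eqref{eq:plancherel}.

For $W\in\W$, write $W^\perp=\Pi\oplus W$. As in Lemma~\ref{lem:cylinder}, the plane $\Pi$ is nondegenerate, and $Q(\zeta+\omega)=Q(\zeta)$ for $\zeta\in\Pi$ and $\omega\in W$. This plane contains a nonzero isotropic vector exactly when $W$ is not maximal, so it also has sign $\epsilon$. Hence \eqref{eq:levels} with $k=1$ counts the vectors of $W^\perp$ on each level of $Q$, and the counts do not depend on $W$.

Let $x\ne0$. By Witt's theorem, $\Prob(x'\in W^\perp)$ is constant on $\{x'\ne0:Q(x')=Q(x)\}$. It therefore equals the proportion of this set that lies in $W^\perp$. If $Q(x)=t\ne0$, we obtain
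\[
 \Prob(x\in W^\perp)=\frac{(q-\epsilon)|W|}{|S_t|}=\frac{q-\epsilon}{q^m-\epsilon}\le\frac2{q^{m-1}}.
\]
The case $t=j$ also gives the first bound in \eqref{eq:cover}. If $Q(x)=0$, the probability is
\[
 \frac{(2q-1)q^{m-1}-1}{(q^{m-1}+1)(q^m-1)}\le\frac{2q^m}{q^{2m-1}}\quad(\epsilon=1),\qquad
 \frac{q^{m-1}-1}{(q^{m-1}-1)(q^m+1)}=\frac1{q^m+1}\quad(\epsilon=-1).
\]
Both values are at most $2/q^{m-1}=2/|W|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
It suffices to treat $r=(2m+2)/m$, for which $r'=(2m+2)/(m+2)$. The case $m=1$ follows from Lemma~\ref{lem:circle} and $|S_j|\ge q-1$. Let $m\ge2$.

The only properties of $W$ used in Lemma~\ref{lem:cylinder} are $W\subseteq W^\perp$ and $\dim(W^\perp/W)=2$, so that lemma remains valid. The estimates \eqref{eq:averaged}--\eqref{eq:moment-lines} were deduced from it and \eqref{eq:cover}, which holds by Lemma~\ref{lem:count-even}. Consequently, $|g|^2\le uv$ implies
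\begin{equation}\label{eq:factor-even}
 \|\widehat g\|_{L^2(S_j,d\sigma_j)}^4
 \le7\Big(\|u\|_2^2+\frac2{q^{m-1}}\|u\|_1^2\Big)\Big(2\|v\|_2^2+\frac1{q^{m+1}}\|v\|_1^2\Big).
\end{equation}

Suppose that $\|g\|_{r'}=1$, and put $\phi=|g|^{1/(m+2)}$. Then $\sum_x\phi(x)^{2m+2}=1$ and $\phi\le1$. Let $D=\{\phi>q^{-1/2}\}$, $g_1=g\1_D$ and $g_0=g-g_1$. Since $|g_0|^2\le q^{-1}\phi^{2m+2}$, the bound \eqref{eq:plancherel} gives $\|\widehat{g_0}\|_{L^2(S_j,d\sigma_j)}^2\le9/8$.

The functions $u=\phi^{m+3}\1_D$ and $v=\phi^{m+1}\1_D$ satisfy $|g_1|^2=uv$ and
\[
 u^2\le v^2\le\phi^{2m+2},\qquad u\le q^{(m-1)/2}\phi^{2m+2},\qquad v\le q^{(m+1)/2}\phi^{2m+2}.
\]
Thus, \eqref{eq:factor-even} gives $\|\widehat{g_1}\|_{L^2(S_j,d\sigma_j)}^4\le63$. As before, $\|\widehat g\|_{L^2(S_j,d\sigma_j)}\le\sqrt{9/8}+\sqrt8<4$.
\end{proof}

\end{document}
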